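# Goodwillie and Weiss calculi from linear spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We attach a calculus of functors to every graded PROP with diagonals, as the completion tower of a classifying topos. Its homogeneous objects are classified by spectra with an action of the endomorphisms of the PROP. Goodwillie's calculus and Weiss' orthogonal calculus arise from PROPs of matrices. In particular, the topos of $n$-polynomial functors classifies $n$-nilpotent *linear spheres*: pointed objects whose smash powers carry a coherent action of the injective real matrices. The proof rests on a general theorem showing that the stages of such a tower are controlled by their spectrum objects. As an application, Euclidean spaces embed fully faithfully in linear spheres. Thus $O(d)$ is the whole space of endomorphisms of the linear sphere $S^d$, and a vector bundle is the same thing as a fibration with this fiber.

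**Contents**

1. Introduction
2. Tools from topos theory
3. Calculi of finite order
4. Intermezzo on algebraic theories
5. Stiefel PROPs and their spheres
6. Recovering Goodwillie calculus
7. Recovering orthogonal calculus
8. Vector bundles and linear spheres

## 1 Introduction

The aim of this paper is to derive Goodwillie's calculus [Go] and Weiss' orthogonal calculus [We], derivatives included, from one construction. Anel, Biedermann, Finster and Joyal [ABFJ5] have shown that both are completion towers of left exact localizations. This accounts for the formal properties that the two towers share. It does not say why the layers involve $\Sigma_n$ in one case and $O(n)$ in the other, which other groups can occur, or what the topos of $n$-polynomial functors classifies. We answer these questions in three steps:

- we show that the stages of a tower are controlled by their spectrum objects,
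- we attach a classifying topos to a PROP with diagonals and compute its layers, and
- we identify the Goodwillie and Weiss towers with the towers of three PROPs of matrices.

The resulting universal property then gives a homotopy-theoretic description of vector bundles.

Categories and topoi are $\infty$-categories and $\infty$-topoi, and $\mathcal S$ is the category of spaces. A *morphism of topoi* is a cocontinuous left exact functor.

### 1.1 Stable point of view

**Definition 3.1.1.** A *calculus* is a topos $\mathcal E$ whose constant-object functor $\mathcal S\to\mathcal E$ has a left exact left adjoint $P_0$.

Let $\mathcal K$ be the congruence of maps inverted by $P_0$. Its powers $\mathcal K^{n+1}$ define localizations $P_n:\mathcal E\to\mathcal E_n$, which form the completion tower of [ABFJ4]. We say that $\mathcal E$ has *order $\le n$* if $\mathcal E=\mathcal E_n$. An object $Y$ is *reduced* if $P_0Y=1$. A pointed object $M$ of $\mathcal E_n$ is *$n$-homogeneous* if $P_{n-1}M=1$.

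**Theorem A.** *Let $\mathcal E$ be a calculus of order $\le n$, with $n\geq1$, and let $I\subset \mathrm{Sp}(\mathcal E)$ be the kernel of $P_0$ on spectrum objects.*

1. *Congruences contained in $\mathcal K$ correspond bijectively to tensor ideals contained in $I$, and products correspond to products.*
2. *The functor $\Omega^\infty$ identifies $I^n$ with the $n$-homogeneous objects. Every reduced $Y$ is the fiber of a map from $P_{n-1}Y$ to such an object.*
3. *A morphism between calculi of finite order is an equivalence if and only if it is one on spectrum objects.*

The stability of the layers is known [ABFJ4, Theorem 4.2.11], and the delooping argument for (2) is that of [ABFJ1]. Part (3) is in the spirit of Heuts' description of Goodwillie approximations of categories by stable data [He].

### 1.2 Classifying point of view

A *Stiefel PROP* $\mathcal C$ is a topological PROP with a natural diagonal and no morphisms $a\to b$ for $a>b$ (Definition 5.1.1). Put $G_n=\mathcal C(n,n)$. A *$\mathcal C$-sphere* is a pointed object $X_1$ with a coherent action of $\mathcal C$ on its smash powers $X_a=X_1^{\wedge a}$, in which the diagonal of $\mathcal C$ acts as the diagonal of $X_1$ (Definition 5.2.2). It is *$n$-nilpotent* if the $(n+1)$-st power of the congruence generated by $X_1\to1$ is trivial.

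**Theorem B.** *The $\mathcal C$-spheres are classified by a calculus $\mathcal E(\mathcal C)$, and the $n$-nilpotent ones by $\mathcal E(\mathcal C)_n$. There is an equivalence*
$$\mathrm{Sp}(\mathcal E(\mathcal C)_n)\simeq \mathrm{Fun}(\mathcal C_{\le n}^{op},\mathrm{Sp}).$$
*For $n\ge1$, the $n$-homogeneous objects are equivalent to spectra with a $G_n$-action, through $\Theta\mapsto\Omega^\infty(\Theta\wedge X_n)_{hG_n}$.*

Every sequence of topological groups with a symmetric block sum occurs, for instance $GL_n(R)$ and $\mathrm{Top}(n)$ (Examples 5.1.2). The classical calculi are the cases in Table 1. There $\mathrm{Fin}$ and $\mathrm{Fin}_*$ are the finite spaces and finite pointed spaces, and $\mathcal J$ is the category of finite dimensional Euclidean spaces and linear isometries.

**Table 1.** Three applications of Theorem B.

| | Goodwillie, pointed | Goodwillie, unpointed | Weiss |
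|---|---|---|---|
| Calculus | $\mathrm{Fun}(\mathrm{Fin}_*,\mathcal S)$ | $\mathrm{Fun}(\mathrm{Fin},\mathcal S)$ | $\mathcal W=\mathrm{Fun}(\mathcal J,\mathcal S)$ |
| PROP | $\mathcal C_*$ | $\mathcal C_+$ | $\mathcal C_{\mathbb R}$ |
| Maps $a\to b$: injective real $b\times a$ matrices with | one nonzero entry per row, equal to $1$ | at most one nonzero entry per row, positive | no further condition |
| $G_n$, up to homotopy | $\Sigma_n$ | $\Sigma_n$ | $O(n)$ |
| Sphere $X_a$ | $K\mapsto K^{\wedge a}$ | $K\mapsto(\Sigma K)^{\wedge a}$ | $V\mapsto S^{\mathbb R^a\otimes V}$ |

We call $\mathcal C_{\mathbb R}$-spheres *linear spheres*.

**Theorem C.** *In each column of Table 1, the sphere induces an equivalence between the tower of $\mathcal E(\mathcal C)$ and the Goodwillie or Weiss tower. In particular, the $n$-polynomial functors $\mathcal J\to\mathcal S$ form the classifying topos of $n$-nilpotent linear spheres.*

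Theorems B and C give one proof of Goodwillie's and Weiss' classifications of homogeneous functors. That $n$-excisive functors classify nilpotent objects was shown in [ABFJ4]. The description of spectrum-valued functors is due to Dwyer and Rezk in the pointed case (see [AC]). For orthogonal calculus it is due to Barnes, Kędziorek and Taggart [BKT], following the Fourier transform of Malin and Taggart [MT]. To our knowledge, the general construction and the unstable universal property of the Weiss tower are new.

### 1.3 Geometric point of view

Write $S^{\bullet V}$ for the linear sphere $a\mapsto S^{\mathbb R^a\otimes V}$ in spaces, and $\mathrm{St}(U,V)$ for the Stiefel manifold of isometries $U\to V$.

**Theorem D.** *For all Euclidean spaces $U$ and $V$, the map*
$$\mathrm{St}(U,V)\longrightarrow\mathrm{Map}(S^{\bullet U},S^{\bullet V})$$
*into the space of maps of linear spheres is an equivalence. Hence vector bundles of rank $d$ over any space are equivalent to local systems of linear spheres with fiber $S^{\bullet\mathbb R^d}$.*

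Haefliger and Hirsch [HH] showed that $O(1)$-equivariant maps of spheres model $\mathrm{St}(U,V)$ in the metastable range. Theorem D uses all the groups $O(n)$, and has no restriction on range or codimension. We do not classify all linear spheres with $X_1\simeq S^d$.

## 2 Tools from topos theory

### 2.1 Congruences and their product

We use the following facts.

**(2.1.1)** A *congruence* is a strongly saturated class of maps closed under base change [ABFJ3, Proposition 4.2.3]. If a congruence $\mathcal L$ is generated by a set, its local objects form a topos $\mathcal E/\mathcal L$, and the reflector is the universal morphism of topoi inverting $\mathcal L$. Congruences are assumed to be generated by a set, except in Lemma 3.4.1.

**(2.1.2)** An *acyclic class* is a saturated class closed under base change. A set of maps closed under diagonals generates the same acyclic class and congruence. In a presheaf topos, the acyclic class generated by a set is the saturation of its base changes to representable objects [ABFJ3].

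**(2.1.3)** The product $\mathcal L\mathcal M$ of two congruences is the acyclic class generated by the pushout products $f\,\square\, g$ with $f\in\mathcal L$ and $g\in\mathcal M$. It is a congruence, and it suffices to take $f$ and $g$ in sets generating $\mathcal L$ and $\mathcal M$ as acyclic classes. The product is associative, commutative and natural in morphisms of topoi [ABFJ4, Section 3.3].

**(2.1.4)** The gap map of a pushout of $f\in\mathcal L$ and $g\in\mathcal M$ lies in $\mathcal L\mathcal M$. This is the generalized Blakers–Massey theorem [ABFJ2, Theorem 4.1.1]. The cogap map of a pullback of such maps lies in $\mathcal L\mathcal M$ too, being a base change of $f\,\square\, g$.

### 2.2 Spectrum objects

The category $\mathrm{Sp}(\mathcal E)$ is presentably symmetric monoidal, and $\Sigma^\infty_+$ takes products to tensor products. A morphism of topoi acts termwise on $\Omega$-spectra. The resulting functor is cocontinuous and symmetric monoidal, and it commutes with $\Sigma^\infty_+$ and $\Omega^\infty$. We write $\mathrm{map}$ for mapping spectra.

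An *ideal* is a localizing subcategory, generated by a set, that is closed under tensoring with all objects. The product of two ideals is generated by the tensor products of their objects.

Let $C(f)$ be the cofiber of $\Sigma^\infty_+f$, so that $C(f\,\square\, g)=C(f)\otimes C(g)$. For a congruence $\mathcal L$, let $I(\mathcal L)$ be the kernel of $\mathrm{Sp}(\mathcal E)\to\mathrm{Sp}(\mathcal E/\mathcal L)$. A spectrum object has local terms exactly when it is right orthogonal to all $C(f)$ with $f\in\mathcal L$. So these cones generate the ideal $I(\mathcal L)$, and $\mathrm{Sp}(\mathcal E/\mathcal L)$ is its right orthogonal.

**Lemma 2.2.1.** *Suppose $\mathcal L^2$ consists of isomorphisms. Let $\mathcal L_*$ be the category of pointed objects $M$ such that $M\to1$ lies in $\mathcal L$. Then $\Omega^\infty:I(\mathcal L)\to\mathcal L_*$ is an equivalence, with inverse $\Sigma^\infty$.*

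*Proof.* The subcategory $\mathcal L_*\subset\mathcal E_*$ is closed under finite limits and colimits, and all its maps lie in $\mathcal L$. By (2.1.4) a square in it is cartesian if and only if it is cocartesian, so $\mathcal L_*$ is stable. Now $I(\mathcal L)$ consists of the $\Omega$-spectra with terms in $\mathcal L_*$, so $\Omega^\infty$ is an equivalence. Its left adjoint is $\Sigma^\infty$, which takes $\mathcal L_*$ into $I(\mathcal L)$. ∎

## 3 Calculi of finite order

### 3.1 Calculi

**Definition 3.1.1.** A *calculus* is a topos $\mathcal E$ whose constant-object functor has a left exact left adjoint $P_0$. A *morphism of calculi* is a morphism of topoi taking $\mathcal K$ into $\mathcal K$.

For example, $\mathrm{Fun}(\mathcal D,\mathcal S)$ is a calculus when $\mathcal D$ is filtered, with $P_0=\mathrm{colim}$.

Since $P_0$ preserves colimits and $1$, the $\mathcal K$-local objects are the constant ones. A quotient of a calculus by a congruence $\mathcal L\subset\mathcal K$ is therefore a calculus. In particular $\mathcal E_n=\mathcal E/\mathcal K^{n+1}$ is a calculus of order $\le n$. A morphism of calculi commutes with $P_0$ and induces a morphism of towers. We put $I=I(\mathcal K)$.

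For a point $b$ of the space $P_0B$, let $B_b$ be the fiber of $B\to P_0B$. It is reduced, and $B=\mathrm{colim}_b B_b$. Likewise a map $f:A\to B$ in $\mathcal K$ is the colimit of maps $f_b:A_b\to B_b$ between reduced objects.

### 3.2 Delooping

**Proposition 3.2.1.** *Let $\mathcal E$ have order $\le n$, with $n\ge1$. Every reduced $Y$ is the fiber of a map $P_{n-1}Y\to\Omega^\infty E$ with $E\in I(\mathcal K^n)$.*

*Proof.* Let $M$ be the pushout of $1\leftarrow Y\to P_{n-1}Y$. These two maps lie in $\mathcal K$ and $\mathcal K^n$, so the square is cartesian by (2.1.4). The map $1\to M$ lies in $\mathcal K^n$, and $\mathcal K^{2n}$ is trivial. Lemma 2.2.1 gives $M=\Omega^\infty E$. ∎

**Corollary 3.2.2.** *In a calculus of finite order, every reduced object lies in the closure of the objects $\Omega^\infty E$ under finite limits. A map $f$ between reduced objects with $C(f)=0$ is invertible.*

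*Proof.* The first claim follows by induction on the order, because the inclusion $\mathcal E_{n-1}\subset\mathcal E_n$ preserves finite limits and commutes with $\Omega^\infty$. If $C(f)=0$, then $\mathrm{Map}(f,Y)$ is invertible for $Y=\Omega^\infty E$, hence for all reduced $Y$. Apply the Yoneda lemma. ∎

**Theorem 3.2.3.** *Let $\phi:\mathcal E\to\mathcal F$ be a morphism between calculi of finite order. If $\mathrm{Sp}(\phi)$ is an equivalence, then so is $\phi$.*

*Proof.* Consider the map $\mathrm{Map}(X,Y)\to\mathrm{Map}(\phi X,\phi Y)$. It is invertible for $Y=\Omega^\infty E$ by adjunction, hence for all reduced $Y$ by Corollary 3.2.2.

If $X$ is reduced and $Y$ is arbitrary, both sides map to the space $P_0Y$. On the fibers over $b$ we get the same map for the reduced object $Y_b$, so the map is again invertible. Every $X$ is a colimit of reduced objects, so $\phi$ is fully faithful.

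The essential image is then closed under colimits and finite limits, and it contains every $\Omega^\infty E$. So it contains the reduced objects, and therefore everything. ∎

**Lemma 3.2.4.** *Let $\psi:\mathcal E\to\mathcal F$ be a morphism of calculi, and let $\mathcal E'\subset\mathcal E$ be a quotient calculus of finite order. If $\psi$ takes $\mathrm{Sp}(\mathcal E')$ into $\mathrm{Sp}(\mathcal F_m)$, then it takes $\mathcal E'$ into $\mathcal F_m$.*

*Proof.* For reduced $Y\in\mathcal E'$ this follows from Corollary 3.2.2. In general, $\psi Y\to P_m\psi Y$ is then invertible on each fiber over $P_0Y$, hence invertible. ∎

### 3.3 A finite Eilenberg–Moore formula

**Lemma 3.3.1.** *Let $\mathcal E$ have order $\le n$, and let $Z$ be reduced. Naturally in $A,B\in\mathcal E_{/Z}$,*
$$\Sigma^\infty_+(A\times_ZB)\simeq\lim_{S\subsetneq\{0,\dots,n\}}\Sigma^\infty_+A\otimes(\Sigma^\infty_+Z)^{\otimes(n-|S|)}\otimes\Sigma^\infty_+B .$$

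*Proof.* Put $Y=A\times Z^n\times B$, with its evident maps $z_0,\dots,z_{n+1}:Y\to Z$. For $0\le i\le n$, let $Y_i\to Y$ be the base change of the diagonal of $Z$ along $(z_i,z_{i+1})$. It lies in $\mathcal K$.

Form the cube of fiber products $Y_S$ of these maps over $Y$. Its cogap map is a base change of their pushout product, so it lies in $\mathcal K^{n+1}$ and is invertible. Thus the cube $\Sigma^\infty_+Y_S$ is cocartesian, hence cartesian. Finally, $Y_S=A\times Z^{n-|S|}\times B$ for a proper subset $S$, and the remaining vertex is $A\times_ZB$. ∎

### 3.4 Congruences and ideals

In this subsection $\mathcal E$ has finite order. For an ideal $J$, let $\mathcal L(J)$ be the class of maps $f:A\to B$ in $\mathcal K$ such that $C(f_b)\in J$ for every point $b$ of $P_0B$.

**Lemma 3.4.1.** *The class $\mathcal L(J)$ is a congruence, and $C(f)\in J$ for every $f\in\mathcal L(J)$.*

*Proof.* The second claim holds because $C(f)=\mathrm{colim}_bC(f_b)$. The 3-for-2 property follows from the cofiber sequence of a composite.

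Let $f'$ be a base change of $f\in\mathcal L(J)$. Each $f'_{b'}$ is a base change of some $f_b$, whose target is reduced. By Lemma 3.3.1, $C(f'_{b'})$ is a finite limit of objects of the form $C(f_b)\otimes E$. So $f'\in\mathcal L(J)$.

Let $f=\mathrm{colim}\, f_i$ with $f_i\in\mathcal L(J)$. By universality of colimits, $f_b$ is a colimit of base changes of the $f_i$. Their cones lie in $J$ by what we have proved, so $f\in\mathcal L(J)$. This includes closure under cobase change. ∎

**Theorem 3.4.2.** *Let $\mathcal E$ be a calculus of finite order.*

1. *If $\mathcal L$ is generated by a set $\Phi$ of maps between reduced objects, then $I(\mathcal L)$ is the ideal generated by the cones $C(f)$, $f\in\Phi$.*
2. *$I(\mathcal L\mathcal M)=I(\mathcal L)I(\mathcal M)$ for $\mathcal L,\mathcal M\subset\mathcal K$.*
3. *The map $\mathcal L\mapsto I(\mathcal L)$ is an isomorphism from the poset of congruences in $\mathcal K$ to the poset of ideals in $I$.*

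*Proof.* (1) Let $J$ be the ideal generated by these cones, so $J\subset I(\mathcal L)$. By Lemma 3.4.1 we have $\mathcal L\subset\mathcal L(J)$, and hence $I(\mathcal L)\subset J$.

(2) Put $J=I(\mathcal L)I(\mathcal M)$. The formula for $C(f\,\square\, g)$ gives $J\subset I(\mathcal L\mathcal M)$. The fibers of $f\,\square\, g$ are the maps $f_b\,\square\, g_{b'}$, so $f\,\square\, g\in\mathcal L(J)$. Thus $\mathcal L\mathcal M\subset\mathcal L(J)$, which gives the other inclusion.

(3) Clearly $\mathcal L\subset\mathcal L(I(\mathcal L))$. If $f$ lies in the larger class, each $f_b$ has zero cone in $\mathcal E/\mathcal L$, and so is invertible there by Corollary 3.2.2. Hence $\mathcal L=\mathcal L(I(\mathcal L))$, and our map is an embedding of posets.

Now let $J\subset I$ be an ideal. Let $\mathcal L$ be generated by the maps $\Omega^\infty\Sigma^mE\to1$, for $m\ge0$ and $E$ in a generating set of $J$. Put $J'=I(\mathcal L)$. Then $J\subset J'$, and by (1) the objects $\Sigma^\infty\Omega^\infty\Sigma^mE$ generate $J'$.

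By Lemma 2.2.1 the counits $\Sigma^\infty\Omega^\infty\Sigma^mE\to\Sigma^mE$ become invertible in $\mathcal E/\mathcal L^2$. By (2) their cofibers lie in $J'^2$. So $J'\subset J+J'^2$, and by iteration $J'\subset J+J'^k$ for all $k$. But $J'^k\subset I^k=I(\mathcal K^k)=0$ for large $k$. Hence $J'=J$. ∎

In particular $I(\mathcal K^n)=I^n$. Together with Lemma 2.2.1, Proposition 3.2.1 and Theorem 3.2.3, this proves Theorem A.

## 4 Intermezzo on algebraic theories

### 4.1 The classifying topos

Let $\mathbb T$ be a small category with finite products. Let $\mathcal A$ be the category of *algebras*, that is, product-preserving functors $\mathbb T\to\mathcal S$. The free algebras form a copy of $\mathbb T^{op}$. Their closure $\mathcal A^f$ under finite colimits satisfies $\mathcal A=\mathrm{Ind}(\mathcal A^f)$. Put
$$\mathcal S[\mathbb T]=\mathrm{Fun}(\mathcal A^f,\mathcal S).$$
By [HTT, 5.3.6.2 and 6.1.5.2], morphisms of topoi $\mathcal S[\mathbb T]\to\mathcal F$ are the same as product-preserving functors $\mathbb T\to\mathcal F$. The universal one is $X_t(A)=A(t)$.

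Write $R^A=\mathrm{Map}(A,-)$ for $A\in\mathcal A^f$. Each $R^A$ is built from the $X_t$ by finite limits. We extend objects of $\mathcal S[\mathbb T]$ to $\mathcal A$ by filtered colimits.

**Lemma 4.1.1.** *The topos $\mathcal S[\mathbb T]$ is a calculus, $\mathcal K$ is generated by the maps $X_t\to1$, and $\mathcal S[\mathbb T]_n$ consists of the $n$-excisive functors.*

*Proof.* We recall the argument of [ABFJ4]. The category $\mathcal A^f$ is filtered. The maps between representables have the constant functors as local objects, so they generate $\mathcal K$. Hence so do the maps $X_t\to1$.

Maps between representables are closed under diagonals. By (2.1.2) and (2.1.3), $\mathcal K^{n+1}$ is the saturation of the base changes to representables of their $(n+1)$-fold pushout products. These are exactly the cogap maps of the Yoneda images of strongly cocartesian $(n+1)$-cubes. ∎

### 4.2 Restriction to free algebras

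A functor $G:\mathbb T^{op}\to\mathrm{Sp}$ has *degree $\le n$* if, for all $t,t_0,\dots,t_n$, the cube $S\mapsto G(t\times\prod_{i\in S}t_i)$ is cartesian. The next statement is of a familiar type; see [BM] for a linear analogue.

**Proposition 4.2.1.** *The objects $\Sigma^\infty_+X_t$ generate $\mathrm{Sp}(\mathcal S[\mathbb T]_n)$ as a localizing subcategory. Restriction to free algebras is an equivalence from $\mathrm{Sp}(\mathcal S[\mathbb T]_n)$ to the functors of degree $\le n$. Its inverse is left Kan extension.*

*Proof.* In $\mathrm{Sp}(\mathcal S[\mathbb T]_n)$, the thick subcategory generated by the $\Sigma^\infty_+X_t$ is closed under tensor products. Representables are reduced. So by Lemma 3.3.1, the class of $A\in\mathcal A^f$ for which $\Sigma^\infty_+R^A$ lies in this subcategory is closed under pushouts. It is thus all of $\mathcal A^f$. This proves the first claim, and shows that restriction is conservative.

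Left Kan extension is fully faithful and left adjoint to restriction. It remains to see that the extension $\tilde G$ of a functor $G$ of degree $\le n$ is $n$-excisive. On $\mathcal A$, the functor $\tilde G$ preserves sifted colimits [HTT, 5.5.8.15].

The total fiber of the cube $S\mapsto\tilde G(A\sqcup\coprod_{i\in S}B_i)$ preserves sifted colimits in each of $A,B_0,\dots,B_n$. It vanishes on free algebras, so it vanishes always.

A general strongly cocartesian cube is given by $n+1$ objects of $\mathcal A_{A/}$. The total fiber of $\tilde G$ on it preserves sifted colimits in each of them. Every object of $\mathcal A_{A/}$ is a geometric realization of objects $A\to A\sqcup B$, by the bar construction. So this total fiber vanishes too. ∎

## 5 Stiefel PROPs and their spheres

### 5.1 Stiefel PROPs

A topological PROP is a topologically enriched strict symmetric monoidal category with objects $0,1,2,\dots$, whose product $\oplus$ is addition on objects.

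**Definition 5.1.1.** A *Stiefel PROP* is a topological PROP $\mathcal C$ with a coassociative and cocommutative map $\delta:1\to2$, such that:

1. $\delta_b f=(f\oplus f)\delta_a$ for every $f:a\to b$, where $\delta_a:a\to a\oplus a$ is $\delta^{\oplus a}$ followed by the shuffle;
2. $\mathcal C(a,b)$ is empty for $a>b$, and $\mathcal C(0,0)$ is a point.

Condition (1) says that $\mathcal C$ is a monoidal category with diagonals, as in [Ja]. Given a surjection $\sigma:S'\to S$ of finite ordered sets, diagonals and symmetries define a map
$$\sigma^*:\bigoplus_{s\in S}a_s\to\bigoplus_{s'\in S'}a_{\sigma(s')}.$$
These maps compose, are compatible with $\oplus$, and are natural in the $a_s$.

**Examples 5.1.2.**

1. The three PROPs of Table 1, with block sum and $\delta=\binom11$. The maps $a\to b$ of $\mathcal C_*$ are the surjections $\{1,\dots,b\}\to\{1,\dots,a\}$.
2. Split injective matrices over a nonzero commutative ring $R$. Here $G_n=GL_n(R)$.
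3. Closed topological embeddings $\mathbb R^a\to\mathbb R^b$. By invariance of domain, condition (2) holds and $G_n=\mathrm{Top}(n)$.
4. Take any topological PROP whose only morphisms are endomorphisms $G_n$, with $G_0$ trivial. Adjoin a single morphism $a\to b$ whenever $a<b$. Every new axiom is an equation in a one-point space, so this is a Stiefel PROP.

### 5.2 Spheres

**Construction 5.2.1.** We define a topological category $\mathbb T=\mathbb T_{\mathcal C}$. Its objects are the finite sequences $A=(a_1,\dots,a_k)$ of positive integers. Put $\ell(A)=k$ and $|A|=\sum a_i$, and let $A_S$ be the subsequence indexed by $S\subset\{1,\dots,k\}$. Set
$$\mathbb T(A,c)=\{\infty\}\sqcup\coprod_S\mathcal C(|A_S|,c),\qquad \mathbb T(A,B)=\prod_j\mathbb T(A,b_j).$$

Consider $g=(g_j):A\to B$ and $h:B\to c$. The composite $hg$ is $\infty$ if $h=\infty$, or if $h=(S,f)$ and $g_j=\infty$ for some $j\in S$. Otherwise write $g_j=(S_j,f_j)$, and let $\sigma$ be the surjection from $\coprod_{j\in S}S_j$ to $S'=\bigcup_{j\in S}S_j$. Then
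$$hg=\Bigl(S',\ f\circ\bigoplus_{j\in S}f_j\circ\sigma^*\Bigr).$$
Composition is associative because the maps $\sigma^*$ are natural and compose. Concatenation of sequences is a product in $\mathbb T$.

Let $X$ be a $\mathbb T$-algebra in a topos. Each $X_a$ is pointed by $\infty$, and we put $X_0=S^0$. The operation $(\{1,2\},\mathrm{id}):(a,b)\to a+b$ is strictly equal to $\infty$ when either variable is $\infty$. It therefore induces a map
$$\mu_{a,b}:X_a\wedge X_b\to X_{a+b}.$$

**Definition 5.2.2.** A *$\mathcal C$-sphere* in a topos is a $\mathbb T$-algebra for which all the $\mu_{a,b}$ are invertible. Maps of spheres are maps of algebras. We let $\mathcal E(\mathcal C)$ be the quotient of $\mathcal S[\mathbb T]$ by the congruence generated by the universal maps $\mu_{a,b}$.

For instance, take a continuous symmetric monoidal functor from $\mathcal C$ to well-pointed spaces that sends $\delta$ to the diagonal. It is a sphere in $\mathcal S$, on which $(S,f)$ acts by projecting to $\bigwedge_{i\in S}X_{a_i}$ and applying $f$.

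By construction $\mathcal E(\mathcal C)$ classifies spheres. The $\mu_{a,b}$ are maps between reduced objects, so $\mathcal E(\mathcal C)$ is a calculus. Its congruence $\mathcal K$ is generated by $X_1\to1$, by Lemma 4.1.1 and because $X_a=X_1^{\wedge a}$. By naturality of the product, $\mathcal E(\mathcal C)_n$ classifies the $n$-nilpotent spheres.

The formula for $\mathbb T(-,c)$ is functorial in $c\in\mathcal C$, and for $c=0$ it gives $S^0$. Every algebra extends to a cocontinuous product-preserving functor on presheaves on $\mathbb T$. So every algebra gives a functor $c\mapsto X_c$ from $\mathcal C$ to pointed objects, and hence maps
$$\theta_{a,b}:\Sigma^\infty_+\mathcal C(a,b)\to\mathrm{map}(\Sigma^\infty X_a,\Sigma^\infty X_b).$$

### 5.3 The layers

Write $x_a=\Sigma^\infty X_a$ for the universal algebra.

**Theorem 5.3.1.** *The functors $x_0,\dots,x_n:\mathcal A^f\to\mathrm{Sp}$ lie in $\mathrm{Sp}(\mathcal E(\mathcal C)_n)$. They are compact generators of this category, whose colimits are computed objectwise. The maps $\theta_{a,b}$ are equivalences for $a,b\le n$.*

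*Proof.* We work in $\mathrm{Fun}(\mathbb T^{op},\mathrm{Sp})$ with the pointwise tensor product. Put $x_A=\bigotimes_ix_{a_i}$. Left Kan extension to $\mathcal A^f$ preserves colimits and takes these objects to the objects of the same name.

*Step 1.* The suspension spectrum of the representable presheaf $X_A$ splits as $\bigoplus_Sx_{A_S}$. So the $x_A$ are compact generators.

The total cofiber of the cube of representables attached to $A,B_0,\dots,B_n$ is
$$\Sigma^\infty_+X_A\otimes\bigotimes_iC(X_{B_i}\to1).$$
This is a sum of shifts of objects $x_{A'}$ with $\ell(A')>n$, and each such object occurs for some cube. So $G$ has degree $\le n$ if and only if

(a) $\mathrm{map}(x_A,G)=0$ whenever $\ell(A)>n$.

*Step 2.* The topos $\mathcal E(\mathcal C)_n$ is the quotient of $\mathcal S[\mathbb T]_n$ by the maps $\mu_{a,b}$. By Theorem 3.4.2(1), its spectrum objects form the right orthogonal of the ideal generated by the $C(\mu_{a,b})$. By Proposition 4.2.1, this ideal is generated as a localizing subcategory by the objects $C(\mu_{a,b})\otimes x_A$.

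So left Kan extension identifies $\mathrm{Sp}(\mathcal E(\mathcal C)_n)$ with the functors $G$ that satisfy (a) and

(b) $\mathrm{map}(x_{a+b}\otimes x_A,G)\to\mathrm{map}(x_a\otimes x_b\otimes x_A,G)$ is invertible for all $a,b\ge1$ and all $A$.

Both conditions are closed under colimits.

*Step 3.* The spectrum $\mathrm{map}(x_A,G)$ is the total fiber of the cube $S\mapsto G(A_S)$, whose maps are induced by inserting $\infty$. For $G=x_c$ we have
$$x_c(A)=\bigoplus_S\Sigma^\infty_+\mathcal C(|A_S|,c),$$
and the maps of the cube are projections onto summands. The operations therefore give an equivalence
$$\Sigma^\infty_+\mathcal C(|A|,c)\xrightarrow{\ \simeq\ }\mathrm{map}(x_A,x_c).$$
Under these equivalences, the map in (b) is the identity. If $\ell(A)>n\ge c$, then $\mathcal C(|A|,c)$ is empty. So $x_c$ satisfies (a) and (b) for $c\le n$. Taking $\ell(A)\le1$ shows that the maps $\theta$ are equivalences.

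*Step 4.* Suppose $G$ satisfies (a) and (b), and $\mathrm{map}(x_c,G)=0$ for $c\le n$. By (b),
$$\mathrm{map}(x_A,G)\simeq\mathrm{map}(x_{|A|},G)\simeq\mathrm{map}(x_1^{\otimes|A|},G).$$
The middle term vanishes if $|A|\le n$, and the last vanishes by (a) if $|A|>n$. So $G=0$. ∎

*Proof of Theorem B.* The classifying properties were shown in Subsection 5.2. Theorem 5.3.1 and Morita theory give $\mathrm{Sp}(\mathcal E(\mathcal C)_n)\simeq\mathrm{Fun}(\mathcal C^{op}_{\le n},\mathrm{Sp})$, where $\mathcal C_{\le n}$ is spanned by $0,\dots,n$.

By Theorem 3.4.2(1), $I$ is the ideal generated by $x_1$. Thus $I^n$ is the ideal generated by $x_n=x_1^{\otimes n}$. For $c\geq1$ we have $x_n\otimes x_c\in I^{n+1}=0$, so $x_n$ generates $I^n$ as a localizing subcategory. It is compact, with endomorphism ring $\Sigma^\infty_+G_n$. Hence
$$\Theta\longmapsto(\Theta\wedge X_n)_{hG_n}:=\Theta\otimes_{\Sigma^\infty_+G_n}x_n$$
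is an equivalence from right $\Sigma^\infty_+G_n$-modules to $I^n$. Apply Theorem A(2). ∎

### 5.4 Recognizing a tower

**Theorem 5.4.1.** *Let $X$ be a $\mathcal C$-sphere in a calculus $\mathcal F$, with $X_1$ reduced. Suppose that in $\mathrm{Sp}(\mathcal F_n)$ the objects $\Sigma^\infty X_0,\dots,\Sigma^\infty X_n$ are compact generators, and that $\theta_{a,b}$ is an equivalence for $a,b\le n$. Then $X$ induces an equivalence $\mathcal E(\mathcal C)_n\to\mathcal F_n$.*

*Proof.* Since $X_1$ is reduced, the classifying morphism is a morphism of calculi. By Theorem 5.3.1, the induced cocontinuous functor $\mathrm{Sp}(\mathcal E(\mathcal C)_n)\to\mathrm{Sp}(\mathcal F_n)$ is fully faithful on a set of compact generators and takes them to compact generators. So it is an equivalence. Apply Theorem 3.2.3. ∎

## 6 Recovering Goodwillie calculus

The topoi $\mathrm{Fun}(\mathrm{Fin}_*,\mathcal S)$ and $\mathrm{Fun}(\mathrm{Fin},\mathcal S)$ are $\mathcal S[\mathbb T]$ for the theories of pointed objects and of objects. By Lemma 4.1.1 their towers are Goodwillie's.

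In the pointed case, $X_a(K)=K^{\wedge a}$ is a $\mathcal C_*$-sphere. In the unpointed case, let $cK$ be the open cone on a finite complex $K$, with $c\emptyset$ a point. A matrix in $\mathcal C_+(a,b)$ gives a proper map $(cK)^a\to(cK)^b$ by rescaling and repeating coordinates. One-point compactification then makes $X_a(K)=(\Sigma K)^{\wedge a}$ a $\mathcal C_+$-sphere.

**Theorem 6.0.1.** *These spheres identify the towers of $\mathcal E(\mathcal C_*)$ and $\mathcal E(\mathcal C_+)$ with the pointed and unpointed Goodwillie towers.*

*Proof.* We check the hypotheses of Theorem 5.4.1. In both cases $X_1$ is reduced. The functor $x_b=\Sigma^\infty X_b$ is $b$-excisive, being the diagonal of a functor that is excisive in each of $b$ variables [Go]. It is a finite colimit of suspension spectra of representables. Since $n$-excisive functors to $\mathrm{Sp}$ are closed under colimits, $x_0,\dots,x_n$ are compact $n$-excisive functors.

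They generate by Proposition 4.2.1. Indeed, each $K\mapsto\Sigma^\infty_+K^k$ lies in the thick subcategory generated by the $x_a$, and $P_nx_a=0$ for $a>n$.

It remains to compute $\theta$. In the pointed case, $\mathrm{map}(x_a,x_b)$ is the total fiber of $S\mapsto\Sigma^\infty(S_+)^{\wedge b}$ over the subsets of $\{1,\dots,a\}$, with the collapse maps. This is the summand indexed by the surjections $\{1,\dots,b\}\to\{1,\dots,a\}$, as required.

In the unpointed case, $x_a$ is the total cofiber of the cube $S\mapsto\Sigma^\infty_+R^S$. So $\mathrm{map}(x_a,x_b)$ is $\Omega^a$ of the total cofiber of $S\mapsto x_b(S)$. Now $(cS)^b$ is the space of nonnegative $b\times S$ matrices with at most one nonzero entry per row. The total cofiber is therefore the suspension spectrum of the one-point compactification of $\mathcal C_+(a,b)$.

Let $N\subset\mathcal C_+(a,b)$ be the compact polyhedron of matrices with column sums $1$. The map $(f,t)\mapsto f\cdot\mathrm{diag}(t)$ is a homeomorphism $N\times\mathbb R_{>0}^a\to\mathcal C_+(a,b)$. The identity of $x_a$ corresponds to the sphere of diagonal matrices. So the restriction of $\theta_{a,b}$ to $N\simeq\mathcal C_+(a,b)$ is the desuspension of the resulting homeomorphism $N_+\wedge S^a\cong\mathcal C_+(a,b)^+$. ∎

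## 7 Recovering orthogonal calculus

Let $\mathrm{Sph}(V)$ be the unit sphere of $V$, and let $\mathrm{sh}F=F(\mathbb R\oplus-)$. We use the following from [ABFJ5, Theorem B and Section 7]. The category $\mathcal J$ is filtered, so $\mathcal W$ is a calculus. Its stage $\mathcal W_n$ consists of the $n$-polynomial functors, which are those $F$ for which
$$F(V)\to T_nF(V)=\mathrm{Map}\bigl(\mathrm{Sph}^{\star(n+1)},F(V\oplus-)\bigr)$$
is always invertible. Moreover $P_n=\mathrm{colim}_kT_n^k$. In particular $P_n$ commutes with $\mathrm{sh}$.

Injective linear maps are proper, so $X_a(V)=S^{\mathbb R^a\otimes V}$ is a linear sphere in $\mathcal W$. The object $X_1$ is reduced.

### 7.1 The stable computation

Put $x_a=\Sigma^\infty X_a$ and $d_aF=\mathrm{map}(x_a,F)$ for $F:\mathcal J\to\mathrm{Sp}$. The next result is essentially that of [BKT]. We include a proof because we need the specific maps $\theta$.

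**Proposition 7.1.1.**

1. *The $x_a$ are compact generators of $\mathrm{Fun}(\mathcal J,\mathrm{Sp})$.*
2. *$F$ is $n$-polynomial if and only if $d_aF=0$ for all $a>n$.*
3. *$\theta_{a,b}:\Sigma^\infty_+\mathrm{St}(\mathbb R^a,\mathbb R^b)\to d_ax_b$ is an equivalence.*

*Proof.* The functor $\mathrm{Sph}$ is represented by $\mathbb R$, and $V\mapsto\mathbb R\oplus V$ is an equivalence $\mathcal J\to\mathcal J_{\mathbb R/}$. Hence
$$\mathrm{map}(\mathrm{Sph}_+\wedge G,F)\simeq\mathrm{map}(\mathrm{sh}G,\mathrm{sh}F).$$
Also $\mathrm{sh}\,x_a=S^a\wedge x_a$. The cofiber sequence $\mathrm{Sph}_+\wedge x_a\to x_a\to x_{a+1}$ thus gives Weiss' fiber sequence
$$d_{a+1}F\to d_aF\to\Omega^ad_a(\mathrm{sh}F).\tag{7.1.2}$$

(1) We have $d_0F=F(0)$, so every $d_a$ preserves colimits by induction. If all $d_aF$ vanish, then (7.1.2) shows that the same holds for all shifts of $F$. So $F=0$.

(2) The cone of $\mathrm{Sph}^{\star(n+1)}\to1$ is $x_{n+1}$. So $F$ is $n$-polynomial if and only if $d_{n+1}$ vanishes on all shifts of $F$. By (7.1.2), this is equivalent to the stated condition.

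(3) We use induction on $a$. For $a=0$ both sides are the sphere spectrum. Put $B=\mathrm{St}(\mathbb R^a,\mathbb R^b)$. Let $\nu$ be the bundle on $B$ with fiber $f(\mathbb R^a)^\perp$ at $f$, so that $S(\nu)=\mathrm{St}(\mathbb R^{a+1},\mathbb R^b)$. Define a map $\rho:\Sigma^\infty B^\nu\to\mathrm{map}(\mathrm{Sph}_+\wedge x_a,x_b)$ on the Thom space by
$$\rho(f,y)(v,\xi)=(f\otimes1)\xi+y\otimes v,\qquad y\in\nu_f,\quad v\in\mathrm{Sph}(V),\quad \xi\in\mathbb R^a\otimes V .$$
At $y=0$ this is $\theta_{a,b}$. We obtain a map from the cofiber sequence
$$\Sigma^\infty_+S(\nu)\to\Sigma^\infty_+B\to\Sigma^\infty B^\nu$$
to the sequence (7.1.2) for $F=x_b$.

To identify the map on the first terms, use the nullhomotopy $t\mapsto(f,ty)$ for $t\in[0,\infty]$. It yields $(f\otimes1)\xi+y\otimes tv$. Under the identification $(t,v)\mapsto tv$ of the cone on $\mathrm{Sph}(V)_+\to S^0$ with $S^V$, this is $\theta_{a+1,b}$.

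To identify $\rho$, take $v$ to be the first unit vector of $\mathbb R\oplus V$ and write $\xi=(u,\xi')$. Then
$$\rho(f,y)(v,\xi)=(fu+y,\ (f\otimes1)\xi').$$
The map $(f,y,u)\mapsto(f,fu+y)$ is a homeomorphism $B^\nu\wedge S^a\cong B_+\wedge S^b$, and under it $\Sigma^a\rho=\Sigma^b\theta_{a,b}$. So if $\theta_{a,b}$ is an equivalence, then so are $\rho$ and $\theta_{a+1,b}$. ∎

### 7.2 The universal property of the Weiss tower

From now on $\mathbb T=\mathbb T_{\mathcal C_{\mathbb R}}$, and $\mathcal A$ is its category of algebras. The sphere $X$ is classified by the morphism of calculi
$$\phi:\mathcal S[\mathbb T]\to\mathcal W,\qquad(\phi G)(V)=G(S^{\bullet V}).$$
We regard $\mathcal E(\mathcal C_{\mathbb R})_n$ as a full subcategory of the $n$-excisive functors on $\mathcal A$.

**Theorem 7.2.1.** *The functor $\phi$ restricts to an equivalence $\mathcal E(\mathcal C_{\mathbb R})_n\to\mathcal W_n$. Thus every $n$-polynomial functor extends uniquely, along $V\mapsto S^{\bullet V}$, to an $n$-excisive functor in $\mathcal E(\mathcal C_{\mathbb R})_n$.*

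*Proof.* By Proposition 7.1.1, the category $\mathrm{Sp}(\mathcal W_n)$ is closed under objectwise colimits and has $x_0,\dots,x_n$ as compact generators. The inclusion $\mathrm{St}(\mathbb R^a,\mathbb R^b)\subset\mathcal C_{\mathbb R}(a,b)$ is a homotopy equivalence. So Theorem 5.4.1 applies, and $P_n\phi$ is an equivalence $\mathcal E(\mathcal C_{\mathbb R})_n\to\mathcal W_n$.

By Theorem 5.3.1, $\mathrm{Sp}(\mathcal E(\mathcal C_{\mathbb R})_n)$ is generated under objectwise colimits and shifts by $x_0,\dots,x_n$. Hence $\phi$ takes it into $\mathrm{Sp}(\mathcal W_n)$. By Lemma 3.2.4, $\phi$ already takes $\mathcal E(\mathcal C_{\mathbb R})_n$ into $\mathcal W_n$. ∎

Together with Theorem 6.0.1, this proves Theorem C.

**Remark 7.2.2.** The morphism $\mathcal E(\mathcal C_{\mathbb R})\to\mathcal W$ itself is not an equivalence. The rationalization of $S^{\bullet\mathbb R^2}$ is a linear sphere. But the points of $\mathcal W$ form $\mathrm{Ind}(\mathcal J)$, and at each of them $X_1$ is an ordinary sphere or is contractible.

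## 8 Vector bundles and linear spheres

### 8.1 Convergence

For a pointed space $K$, put $P_\infty K=\lim_kP_k\mathrm{Id}(K)$. We use two published results.

- For connected $K$, the map $K\to P_\infty K$ is the Bousfield–Kan $\mathbb Z$-completion [AK].
- This completion is an equivalence on nilpotent spaces. For a free group $F$ it is $BF\to B\hat F$, where $\hat F$ is the pronilpotent completion [BK, Chapters IV and V].

**Lemma 8.1.1.** *The map $S^m\to P_\infty S^m$ is an equivalence for every $m\ge0$.*

*Proof.* Only $m=0$ needs an argument. We use the cosimplicial join, as in [El]. A $k$-excisive functor $G$ satisfies $G(K)\simeq\mathrm{Tot}_jG([\bullet]\star K)$ for all $j\ge k$, where $[j]=\{0,\dots,j\}$. Hence $P_\infty S^0\simeq\mathrm{Tot}\,P_\infty([\bullet]\star S^0)$.

The graph $[j]\star S^0$ is $BF_j$, with $F_j$ free of rank $j$. So $[\bullet]\star S^0\to P_\infty([\bullet]\star S^0)$ is a map of cosimplicial groupoids. It is an equivalence in degrees $0$ and $1$. It is faithful in degree $2$, because free groups are residually nilpotent. It therefore induces an equivalence on totalizations, which are the groupoids of descent data.

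Since $F_0$ is trivial, $\mathrm{Tot}\,BF_\bullet$ is the set of $1$-cocycles in $F_1=\mathbb Z$. The three cofaces send the generator to $x$, $y$ and $xy$, where $x,y$ is a basis of $F_2$. So the cocycles are the integers $r$ with $(xy)^r=x^ry^r$, namely $0$ and $1$. These are the images of the two points of $S^0$. ∎

We say that $F\in\mathcal W$ *converges* if $F\to\lim_nP_nF$ is invertible. Convergent functors are closed under finite limits and under $\mathrm{sh}$. For $X_1$ in dimensions at least $2$, the following is in [BE].

**Lemma 8.1.2.** *The functors $X_c$, for $c\geq1$, and the functors $B_u(W)=\mathrm{St}(\mathbb R^u,\mathbb R^u\oplus W)$, for $u\geq0$, converge.*

*Proof.* Let $\psi:\mathrm{Fun}(\mathrm{Fin}_*,\mathcal S)\to\mathcal W$ be given by $\psi G(V)=G(X_c(V))$. The map $1\to X_c$ is a cobase change of $(1\to X_1)^{\square c}$, so $\psi(\mathcal K)\subset\mathcal K^c$. Hence $X_c\to\psi(P_k\mathrm{Id})$ lies in $\mathcal K^{c(k+1)}$, and is a $P_{ck}$-equivalence.

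By Section 6, the $k$-excisive functors to spectra are generated under objectwise colimits and shifts by the $\Sigma^\infty K^{\wedge j}$ with $j\le k$. The functor $\psi$ takes these to the $ck$-polynomial functors $x_{cj}$. By Lemma 3.2.4, $\psi(P_k\mathrm{Id})$ is $ck$-polynomial. So $P_{ck}X_c=\psi(P_k\mathrm{Id})$, and $X_c$ converges by Lemma 8.1.1.

The functor $B_0$ is constant. For $u\ge1$, forgetting the last vector of a frame gives a fiber sequence of pointed functors
$$X_1\to B_u\to\mathrm{sh}B_{u-1},$$
whose base has connected values. The functor $\lim_nP_n$ preserves this fiber sequence. The fiber converges, and the base converges by induction. Hence so does $B_u$. ∎

### 8.2 Full faithfulness

Put $R^U=\mathrm{St}(U,-)\in\mathcal W$.

**Proposition 8.2.1.** *There is an equivalence $\mathrm{Map}_{\mathcal A}(S^{\bullet U},S^{\bullet V})\simeq\lim_nP_nR^U(V)$ under $\mathrm{St}(U,V)$.*

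*Proof.* Write $S^{\bullet U}$ as a filtered colimit of algebras $A_i\in\mathcal A^f$. Put $Y_i=\phi(R^{A_i})$, so that $Y_i(V)=\mathrm{Map}(A_i,S^{\bullet V})$. The maps $A_i\to S^{\bullet U}$ give compatible maps $R^U\to Y_i$.

Let $F$ be $n$-polynomial. By Theorem 7.2.1, $F=\phi G$ for some $G\in\mathcal E(\mathcal C_{\mathbb R})_n$, and $\phi$ induces an equivalence $\mathrm{Map}(R^{A_i},G)\simeq\mathrm{Map}(P_nY_i,F)$. Therefore
$$\operatorname{colim}_i\mathrm{Map}(P_nY_i,F)\simeq\operatorname{colim}_iG(A_i)=G(S^{\bullet U})=F(U)\simeq\mathrm{Map}(P_nR^U,F).$$
The composite is induced by the maps $R^U\to Y_i$. So $P_nR^U\to\{P_nY_i\}_i$ is an isomorphism of pro-objects in $\mathcal W_n$. In particular $P_nR^U\simeq\lim_iP_nY_i$, and this limit is computed objectwise.

Each $Y_i$ is built from the $X_c$ by finite limits, so it converges by Lemma 8.1.2. Thus
$$\lim_nP_nR^U(V)\simeq\lim_i\lim_nP_nY_i(V)\simeq\lim_iY_i(V)=\mathrm{Map}_{\mathcal A}(S^{\bullet U},S^{\bullet V}).\qquad∎$$

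*Proof of Theorem D.* Suppose $u=\dim U\le\dim V$. Since $P_n$ commutes with $\mathrm{sh}$ and $\mathrm{sh}^uR^U\simeq B_u$, Lemma 8.1.2 shows that $R^U(V)\to\lim_nP_nR^U(V)$ is an equivalence. Proposition 8.2.1 then gives the claim.

Suppose $\dim U>\dim V$. We must show that there is no map $S^{\bullet U}\to S^{\bullet V}$. Composing such a map with one induced by an isometry $V\to U$ would give an endomorphism of $S^{\bullet U}$. By the first case, this endomorphism is an equivalence. Then $S^U$ would be a retract of $S^V$, which is impossible.

So $\mathcal J\to\mathcal A$ is fully faithful. In particular, $BO(d)$ is the component of $S^{\bullet\mathbb R^d}$ in the space of linear spheres. Mapping a base space into it gives the statement about vector bundles. ∎

The same conclusion holds for morphisms: over any base, the space of monomorphisms between two vector bundles is equivalent to the space of fiberwise maps between their linear spheres.

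## References

- [ABFJ1] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Goodwillie's calculus of functors and higher topos theory*, J. Topol. 11 (2018).
- [ABFJ2] M. Anel, G. Biedermann, E. Finster, A. Joyal, *A generalized Blakers–Massey theorem*, J. Topol. 13 (2020).
- [ABFJ3] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left-exact localizations of ∞-topoi I: Higher sheaves*, Adv. Math. 400 (2022).
- [ABFJ4] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left-exact localizations of ∞-topoi III: The acyclic product*, arXiv:2308.15573.
- [ABFJ5] M. Anel, G. Biedermann, E. Finster, A. Joyal, *Left exact monoidal localizations from tidy maps*, arXiv:2606.04263.
- [AC] G. Arone, M. Ching, *Cross-effects and the classification of Taylor towers*, Geom. Topol. 20 (2016).
- [AK] G. Arone, M. Kankaanrinta, *A functorial model for iterated Snaith splitting with applications to calculus of functors*, Fields Inst. Commun. 19 (1998).
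- [BE] D. Barnes, R. Eldred, *Comparing the orthogonal and homotopy functor calculi*, J. Pure Appl. Algebra 220 (2016).
- [BKT] D. Barnes, M. Kędziorek, N. Taggart, *A Dwyer–Rezk classification for polynomial functors in Weiss calculus*, arXiv:2508.03808.
- [BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304 (1972).
- [BM] L. Brantner, A. Mathew, *Deformation theory and partition Lie algebras*, arXiv:1904.07352.
- [El] R. Eldred, *Cosimplicial models for the limit of the Goodwillie tower*, Algebr. Geom. Topol. 13 (2013).
- [Go] T. Goodwillie, *Calculus II*, K-Theory 5 (1992); *Calculus III*, Geom. Topol. 7 (2003).
- [HH] A. Haefliger, M. Hirsch, *Immersions in the stable range*, Ann. of Math. 75 (1962).
- [He] G. Heuts, *Goodwillie approximations to higher categories*, Mem. Amer. Math. Soc. 272 (2021).
- [HTT] J. Lurie, *Higher topos theory*, Ann. of Math. Studies 170 (2009).
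- [Ja] B. Jacobs, *Semantics of weakening and contraction*, Ann. Pure Appl. Logic 69 (1994).
- [MT] C. Malin, N. Taggart, *Koszul duality and a classification of stable Weiss towers*, arXiv:2409.01335.
- [We] M. Weiss, *Orthogonal calculus*, Trans. Amer. Math. Soc. 347 (1995); erratum, ibid. 350 (1998).
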